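\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\St{St}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\schur{M}
\DeclareMathOperator\symb{S}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\eps{\varepsilon}
\newcommand{\up}[2]{{^{#1}\!{#2}}}

\title{Schur multipliers of linear Steinberg groups of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Schur multiplier of the Steinberg group $\St_3(R)$ for polynomial rings over $\Z$ and over fields, for coordinate rings of curves with one place at infinity, and for all commutative rings generated by units. In contrast with higher ranks, the multiplier of a finitely generated ring may be infinite even if all residue fields are large.
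\end{abstract}

\section{Introduction}

Let $R$ be a commutative unital ring and $n \geq 3$. The Steinberg group $\St_n(R)$ is perfect, so it has a universal central extension. The kernel of this extension is the Schur multiplier $\mathrm H_2(\St_n(R), \Z)$. For $n \geq 5$ it is trivial by the theorem of Kervaire and Steinberg \cite[\S 5]{milnor}.

Van der Kallen and Stein \cite{vdk-stein} found the multiplier for $n = 4$ and for all other root systems of rank at least $3$. In these cases it is finite if $R$ is finitely generated, and it vanishes unless $R$ has a residue field with $2$ or $3$ elements. Voronetsky \cite{voronetsky} extended the computation to root graded and locally isotropic Steinberg groups, again of rank at least $3$.

Much less is known for $n = 3$. The multiplier is known for finite fields \cite{steinberg-2} and for $\Z$ \cite{vdk}, and it vanishes if the ring has suitable units \cite{stein-1}. As far as we know, it has not been computed for $\Z[x]$, or even for $\F_2[x]$. There are several qualitative results showing that rank two is special over such rings. Krsti\'c and McCool \cite{krstic-mccool} proved that $\St_3(\F_q[x])$ and $\St_3(\Z[x])$ are not finitely presented, Wendt \cite{wendt} showed that homotopy invariance fails for the second homology of rank two groups, and Cesa and Kelly \cite{cesa-kelly} proved that $\mathrm H^2(\SL_3(\Z[x]), \mathbb Q)$ is infinite-dimensional.

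In this paper we define an abelian group $\symb(R)$ by explicit generators and relations and map it onto the multiplier of $\St_3(R)$ for every $R$ (proposition \ref{upper}). Our main result is that this map is an isomorphism if $R$ has a degree function whose ring of constants is $\Z$ or a field (theorem \ref{degree}). This covers polynomial rings in any number of variables. Since these are the free commutative rings, we obtain all identities between the generators that hold over every commutative ring. The map is also an isomorphism if $R$ is generated by units (theorem \ref{units}).

For example,
\[
\mathrm H_2(\St_3(\Z[x]), \Z) \cong (\Z/4)^4 \oplus (\Z/2)^{(\infty)},
\qquad
\mathrm H_2(\SL_3(\F_2[x]), \Z) \cong (\Z/4)^2 \oplus (\Z/2)^{(\infty)},
\]
where $(\infty)$ denotes a countably infinite direct sum (theorem \ref{table}). We also determine all rings of $S$-integers of global fields with infinite multiplier (theorem \ref{global}). Finally, theorem \ref{nonlocal} gives rings with infinite multiplier such that all their localizations at primes and all their proper factor-rings have trivial multipliers.

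The upper bound is obtained by the calculus of commutators in a central extension, as in \cite{stein-1, vdk-stein, voronetsky}. For the lower bound we glue central extensions along a sector of a Euclidean building. This sector is Soul\'e's fundamental domain \cite{soule} for the ring $F[x]$, and its orbit over other rings was studied in \cite{wendt}.

We do not determine the multiplier for every commutative ring: the map from $\symb(R)$ has a kernel already for $R = \F_2 \times \F_2$. The types $\mathsf B_2$ and $\mathsf G_2$ are not considered.

\section{Preliminaries}

\subsection{Steinberg groups and commutator symbols}

All rings are commutative and unital. We write $\up g h = g h g^{-1}$ and $[g, h] = \up g h \, h^{-1}$. The letters $i, j, l$ denote distinct indices from $\{1, 2, 3\}$. The group $\St_3(R)$ is generated by $x_{ij}(a)$ for $a \in R$ with the relations
\[
x_{ij}(a)\, x_{ij}(b) = x_{ij}(a + b), \quad
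[x_{ij}(a), x_{jl}(b)] = x_{il}(a b), \quad
[x_{ij}(a), x_{il}(b)] = [x_{il}(a), x_{jl}(b)] = 1.
\]
We use the same notation for elementary matrices. Let $\schur(R)$ be the Schur multiplier of $\St_3(R)$, and let $T(R) \leq \SL_3(R)$ be the diagonal subgroup. We need the following known facts.
\begin{itemize}
\item Every monomial matrix in $\SL_3(R)$ has a preimage in $\St_3(R)$ that conjugates the generators in the same way as the matrix conjugates elementary matrices. The elements $w_{ij} = x_{ij}(1)\, x_{ji}(-1)\, x_{ij}(1)$ are such preimages \cite[\S 9]{milnor}.
\item If $R$ is local, then the kernel of $\St_3(R) \to \SL_3(R)$ is generated by Steinberg symbols $\{u, v\}$ \cite{stein-2}. It is trivial for finite fields \cite[\S 9]{milnor}.
\item $\schur(\F_2) \cong \Z/2$ and $\schur(\F_4) \cong (\Z/4)^2$ \cite{steinberg-2}.
\end{itemize}

For $g, h \in \St_3(R)$ let $\langle g, h \rangle$ be the commutator of their preimages in the universal central extension. Then
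\begin{equation}\label{pairing}
\langle g g', h \rangle = \up g {\langle g', h \rangle}\, \langle g, h \rangle, \quad
\langle g, h h' \rangle = \langle g, h \rangle\, \up h {\langle g, h' \rangle}, \quad
\up g {\langle h, h' \rangle} = \langle \up g h, \up g {h'} \rangle.
\end{equation}
In particular, $\langle g, {-} \rangle$ is a homomorphism from the centralizer of $g$ to $\schur(R)$. We write abelian subgroups additively when this is convenient.

\subsection{Some factor-rings and modules}

For a ring $R$ let
\[
R_4 = R / \langle 2, a^4 - a \rangle, \quad
R_{2 \eps} = R / \langle 2, (a^2 - a) (b^2 - b) \rangle, \quad
R_{4 \eps} = R / \langle 2, (a^4 - a) (b^2 - b) \rangle,
\]
where $a$ and $b$ run over $R$. The ring $R_4$ is reduced and its localizations at primes are copies of $\F_2$ and $\F_4$. All residue fields of $R_{4 \eps}$ are also $\F_2$ or $\F_4$.

\begin{lemma}\label{frobenius}
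Let $\gamma, \delta \colon R \to C$ be additive maps vanishing on $2 R$ such that $\gamma(a^2 b) = \delta(a b^2)$. Then $\delta(a) = \gamma(a^2)$, and $\gamma$ factors through $R_4$.
\end{lemma}
\begin{proof}
Taking $b = 1$ we get the first claim. Hence $\gamma(a^2 b) = \gamma(a^2 b^4)$, and in particular $\gamma(b) = \gamma(b^4)$. So
\[
\gamma\bigl(r (b^4 - b)\bigr) = \gamma\bigl((r^2)^2 (b^{16} - b^4)\bigr) = 0. \qedhere
\]
\end{proof}

Next let $J(R)$ be the kernel of the multiplication $R \otimes_\Z R \to R$. Let $\mathfrak t$ be the ideal of $R \otimes_\Z R$ generated by $u^2 \otimes u^{-1} - 1$ and $u^{-1} \otimes u^2 - 1$ for all $u \in R^\times$, and put
\[
I(R) = J(R) / \mathfrak t J(R).
\]
The ideal $\mathfrak t$ contains $2$ (take $u = -1$) and all $(u^3 - 1) \otimes 1$. We need three examples.
\begin{itemize}
\item If $R^\times \subseteq \{\pm 1\}$, then $\mathfrak t = \langle 2 \rangle$ and $I(R) = J(R / 2 R)$.
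\item Let $R$ be an $\F_4$-algebra with $R^\times = \F_4^\times$. Then $R \otimes_\Z R = (R \otimes_{\F_4} R) \times (R \otimes' R)$, where the second factor is defined by the relations $\lambda \otimes 1 = 1 \otimes \lambda^2$ for $\lambda \in \F_4$. The ideal $\mathfrak t$ is the first factor, so $I(R) = R \otimes' R$.
\item If $R = \F_2[\eps]$ with $\eps^2 = 0$, then $\mathfrak t = \langle \eps \otimes 1, 1 \otimes \eps \rangle$, and $I(R) \cong \Z/2$ is generated by $\eps \otimes 1 - 1 \otimes \eps$.
\end{itemize}

\subsection{Degree functions}

A \textit{degree function} on a domain $R$ is a map $\deg \colon R \setminus \{0\} \to \Z_{\geq 0}$, not identically zero, such that
\[
\deg(a b) = \deg a + \deg b, \quad \deg(a + b) \leq \max(\deg a, \deg b),
\]
where $\deg 0 = -\infty$. The elements of degree at most $0$ form the \textit{ring of constants}. It contains all units of $R$.

For example, every non-trivially $\Z_{\geq 0}$-graded domain has a degree function. So does the ring of functions on a smooth projective curve that are regular outside one closed point, namely the order of the pole. In the second case the constants form a field.

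\subsection{Complexes of groups}

Let $Q$ be a simplicial complex of dimension $2$. A \textit{simple complex of groups} over $Q$ consists of groups $G_\sigma$ for all simplices $\sigma$ and compatible monomorphisms $G_\tau \to G_\sigma$ for $\sigma \subseteq \tau$. Its \textit{link} at a vertex $v$ is the graph with the vertex set $\bigsqcup_e G_v / G_e$ and the edge set $\bigsqcup_f G_v / G_f$. Here $e$ and $f$ run over the edges and the triangles containing $v$, and $g G_f$ is incident to $g G_e$ for $e \subset f$.

We use the following case of the developability theorem \cite[II.12.28]{bh}, obtained by making all triangles equilateral. \textit{If $Q$ is simply connected and no link has a cycle of length less than $6$, then every $G_\sigma$ embeds into the colimit of the groups $G_\sigma$.}

\section{Generators and relations}

\subsection{The group of symbols}

Let $E_0(R)$ be the abelian group generated by $y(a, b)$, $c(a)$, $d(a)$ for $a, b \in R$. The relations are that $c$ and $d$ are additive, $2 c(a) = 2 d(a) = 0$, and
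\begin{align}
y(a + a', b) &= y(a, b) + y(a', b) + c(a a' b), \label{left} \\
y(a, b + b') &= y(a, b) + y(a, b') + d(a b b'). \label{right}
\end{align}
In particular,
\begin{equation}\label{signs}
y(-a, b) = -y(a, b) + c(a^2 b), \quad y(a, -b) = -y(a, b) + d(a b^2).
\end{equation}
Let $\pi \colon E_0(R) \to R$ be the homomorphism with $\pi(y(a, b)) = a b$ that kills $c$ and $d$. A matrix $\diag(t_1, t_2, t_3) \in T(R)$ is determined up to a scalar by $u = t_1 / t_2$ and $v = t_2 / t_3$. It acts on $E_0(R)$ by the automorphism
\[
\tau_{u, v} \colon \quad y(a, b) \mapsto y(u a, v b), \quad c(a) \mapsto c(u^2 v a), \quad d(a) \mapsto d(u v^2 a).
\]
The pairs $(u, v)$ arising in this way form the group generated by all $(u^2, u^{-1})$ and $(u^{-1}, u^2)$. It contains the four pairs $(\pm 1, \pm 1)$.

Let $E(R)$ be the factor-group of $E_0(R)$ by the elements
\[
c(1) - d(1) \quad \text{and} \quad \tau_{u, v} \xi - \xi \text{ for } \xi \in \Ker(\pi) \text{ and all such pairs } (u, v).
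\]
The \textit{group of symbols} is $\symb(R) = \Ker(\pi \colon E(R) \to R)$. The group $T(R)$ acts on $E(R)$ and fixes $\symb(R)$. Denote by $D(R) \leq \symb(R)$ the subgroup generated by all $c(a)$ and $d(a)$.

The endomorphism $\tau_{-1, -1} - 1$ of $E(R)$ kills $\symb(R)$. So by (\ref{signs}) it induces an additive map $\chi \colon R \to D(R)$ such that
\begin{equation}\label{chi}
\chi(a b) = c(a^2 b) + d(a b^2).
\end{equation}
Clearly, $\chi(1) = 0$. If $2 = 0$ in $R$, then $\tau_{-1, -1}$ is the identity and $\chi = 0$.

\begin{lemma}\label{structure}
For every ring $R$ the following holds.
\begin{enumerate}
\item $E(R) / D(R) = (R \otimes_\Z R) / \mathfrak t J(R)$ and $\symb(R) / D(R) = I(R)$.
\item Modulo $\chi(R)$ the map $c$ factors through $R_4$ and $d(a) = c(a^2)$.
\item The map $c$ factors through $R_{4 \eps}$, and $\chi$ factors through $R_{2 \eps}$.
\item The group $2 \symb(R)$ is generated by all $c(a^2 (b^2 + b))$, so $4 \symb(R) = 0$.
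\item The maps $c$ and $d$ vanish on the ideal generated by $2$ and all $u^3 - 1$ for $u \in R^\times$. If this is the unit ideal, then $\symb(R) = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Modulo $c$ and $d$ the group $E_0(R)$ becomes $R \otimes_\Z R$, and $\tau_{u, v}$ becomes multiplication by $u \otimes v$. This gives the first claim. The second one is lemma \ref{frobenius}.

For the third claim we calculate modulo $2 R$. Let $p = b^2 + b$. Expanding $\chi(a \cdot b e) = \chi(a b \cdot e)$ by (\ref{chi}) we get $c(a^2 e p) = d(a e^2 p)$. By lemma \ref{frobenius} the map $r \mapsto c(r p)$ factors through $R_4$, so $c$ factors through $R_{4 \eps}$. The same lemma gives $d(r p) = c(r^2 p)$. Now let $q = a^2 + a$. Then
\[
\chi(r q \cdot p) = c(r^2 q^2 p) + d(r q p^2) = c\bigl(r^2 q (p + p^3) \cdot q\bigr) = 0,
\]
because $x \mapsto c(x q)$ factors through $R_4$, where $p$ is an idempotent.

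Next take $\xi \in \symb(R)$, represented by an element of $E_0(R)$ with the image $\sum a_m \otimes b_m \in J(R)$. By (\ref{signs}) the relation $\tau_{-1, 1} \xi = \xi$ means that $2 \xi = \sum c(a_m^2 b_m)$. The group $J(R)$ is generated by the elements $a \otimes b - a b \otimes 1$, and the fourth claim follows.

Finally, $\tau_{u^2, u^{-1}} c(a) = c(u^3 a)$ and $\tau_{u^{-1}, u^2} d(a) = d(u^3 a)$. If $2$ and the elements $u^3 - 1$ generate $R$, then also $1 \in \mathfrak t$ and $I(R) = 0$.
\end{proof}

\subsection{The map to the multiplier}

\begin{lemma}\label{commuting}
We have $\langle x_{ij}(a), x_{ij}(b) \rangle = 1$. There are additive maps $c, d \colon R \to \schur(R)$ with $2 c = 2 d = 0$ such that for all indices
\[
\langle x_{ij}(a), x_{il}(b) \rangle = c(a b), \quad \langle x_{il}(a), x_{jl}(b) \rangle = d(a b).
\]
\end{lemma}
\begin{proof}
The element $x_{ij}(b)$ is the commutator of $x_{il}(b)$ and $x_{lj}(1)$, and both of them centralize $x_{ij}(a)$. This proves the first claim.

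The map $c(a, b) = \langle x_{ij}(a), x_{il}(b) \rangle$ is biadditive. Conjugating $\langle x_{ij}(a), x_{ij}(1) \rangle = 1$ by $x_{jl}(-b)$ we obtain
\[
1 = \langle x_{ij}(a)\, x_{il}(a b),\; x_{ij}(1)\, x_{il}(b) \rangle = c(a, b)\, c(1, a b)^{-1},
\]
so $c(a, b)$ depends only on $a b$. This element is central, so it does not change under conjugation by monomial matrices. The diagonal matrix with $t_i = t_j = -1$ and $t_l = 1$ gives $c(a, b) = c(a, -b)$. Monomial matrices with entries $0, \pm 1$ permute the triples of indices transitively and change only the signs of the parameters, so $c$ is independent of the indices. For $d$ apply the automorphism $x_{ij}(a) \mapsto x_{ji}(-a)$.
\end{proof}

\begin{prop}\label{upper}
The assignment $y(a, b) \mapsto \langle x_{12}(a), x_{23}(b) \rangle$ together with the maps $c$ and $d$ from lemma \ref{commuting} induces a surjective homomorphism
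\[
\mu_R \colon \symb(R) \to \schur(R),
\]
natural in $R$. In particular, $\schur(R)$ is killed by $4$, and it is trivial if $2$ is invertible.
\end{prop}
\begin{proof}
By lemma \ref{commuting} the preimage $X$ of $x_{13}(R)$ in the universal central extension is abelian. The identities (\ref{left}) and (\ref{right}) hold in $X$ by (\ref{pairing}). We obtain a homomorphism $E_0(R) \to X$ mapping $\Ker(\pi)$ to $\schur(R)$. It transforms $\tau_{u, v}$ into a conjugation, so it kills $\tau_{u, v} \xi - \xi$ for $\xi \in \Ker(\pi)$.

Let us check that $c(1) = d(1)$. Since $w_{13}$ conjugates $x_{13}(1)$ to $x_{31}(-1)$, these two elements satisfy the braid relation. Choose their preimages $g$ and $h$. Multiplying $h$ by a central element we may assume that $g h g = h g h$. Then $(g h g)^2$ commutes with $g$, and hence with every preimage of $x_{13}(1)$. Its image in $\SL_3(R)$ is $\diag(-1, 1, -1)$, so $y(-1, -1)$ and $y(1, 1)$ have the same image in $X$. By (\ref{signs}) this is the required relation. So $\mu_R$ is well defined.

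Now factor the universal central extension by the image of $\mu_R$. In the factor-group $c$ and $d$ vanish, and $\langle x_{12}(a), x_{23}(b) \rangle$ is an additive function of $a b$. Conjugating by monomial matrices we see that $\langle x_{ij}(a), x_{jl}(b) \rangle = Y_{il}(a b)$ for additive maps $Y_{il}$ lifting $x_{il}$. These maps satisfy all Steinberg relations. Thus the factor-group is a perfect split central extension of $\St_3(R)$, so its kernel is trivial. The last claim follows from lemma \ref{structure}.
\end{proof}

\section{Existence of central extensions}

\subsection{Rings generated by units}

\begin{lemma}\label{small}
The map $\mu_R$ is bijective for the rings $\F_2$, $\F_4$, and $\F_2[\eps]$. For an arbitrary ring $R$,
\begin{enumerate}
\item if $\chi = 0$, then $c \colon R_4 \to D(R)$ is bijective and $\mu_R$ is injective on $D(R)$;
\item if $c(1) \neq 0$ in $\symb(R)$, then $\mu_R(c(1)) \neq 0$.
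\end{enumerate}
\end{lemma}
\begin{proof}
If $\chi = 0$, then $|\symb(R)| \leq |R_4| \cdot |I(R)|$ by lemma \ref{structure}. For the three rings this bound equals $2$, $16$, and $4$. In the first two cases it coincides with $|\schur(R)|$. So for these fields $\mu_R$ is bijective and $c$ is injective.

The only possibly non-trivial Steinberg symbol over $\F_2[\eps]$ is $\{1 + \eps, 1 + \eps\} = \{1 + \eps, -1\} = 1$. Hence $\St_3(\F_2[\eps]) = V \rtimes L$, where $L = \SL_3(\F_2)$ and $V = \mathfrak{sl}_3(\F_2)$. The module $V$ is the Steinberg module, so it is projective and $\mathrm H_m(L, V) = 0$ for $m > 0$. By the spectral sequence of a split extension,
\[
|\schur(\F_2[\eps])| = |\mathrm H_2(L, \Z)| \cdot |(\Lambda^2 V)_L|.
\]
The second factor is at least $2$, because $\tr(X Y)$ is a non-zero invariant alternating form on $V$. This settles the third case.

Every non-zero element of $R_4$ has a non-zero image in some residue field $\F_2$ or $\F_4$. So claim 1 follows by naturality. If $c(1) \neq 0$, then $R_{4 \eps} \neq 0$ by lemma \ref{structure}, so $R$ has such a residue field. This gives claim 2.
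\end{proof}

\begin{theorem}\label{units}
Let $R$ be a commutative ring generated by its units. Then $\mu_R$ is an isomorphism and there is an exact sequence
\[
0 \to R_4 \to \schur(R) \to I(R) \to 0.
\]
\end{theorem}
\begin{proof}
The ring $R / \langle 2, u^3 - 1 \rangle$ is spanned by cube roots of unity, so it satisfies the identity $a^4 = a$. By lemma \ref{structure} the maps $c$, $d$, and $\chi$ factor through $R_4$. Since $\chi$ also factors through $R_{2 \eps}$, it factors through the Boolean ring $R / \langle 2, a^2 - a \rangle$. This ring is generated by units, so it is spanned by $1$ and $\chi = 0$. By lemma \ref{small} it remains to show that homomorphisms from $R$ to $\F_4$ and $\F_2[\eps]$ separate the elements of $I(R)$.

The group $I(R)$ is a module over $(R \otimes_\Z R) / \mathfrak t$. In this ring $1 \otimes u = u^2 \otimes 1$ and $u^3 \otimes 1 = 1$, so it satisfies $a^4 = a$ and its localizations at primes are fields. Hence $I(R)$ embeds into the product of the groups $J(R) / \mathfrak M J(R)$ over the maximal ideals $\mathfrak M \supseteq \mathfrak t$. Each $\mathfrak M$ is the kernel of $a \otimes b \mapsto f(a) f(b)^2$ for a surjection $f$ from $R$ to $\F_2$ or $\F_4$.

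In the case of $\F_4$ the ideals $\mathfrak M$ and $J(R)$ are comaximal. So $J(R) / \mathfrak M J(R)$ has order $4$, and $f$ maps it isomorphically onto $I(\F_4)$. In the case of $\F_2$ we have $J(R) \subseteq \mathfrak M$ and $J(R) / \mathfrak M J(R) = \Omega^1_R \otimes_R \F_2$. Linear functionals on this space are the derivations $R \to \F_2$ over $f$. They are precisely the maps to $I(\F_2[\eps])$ induced by the lifts $R \to \F_2[\eps]$ of $f$.
\end{proof}

Some hypothesis on $R$ is necessary. For $R = \F_2 \times \F_2$ the group $\symb(R)$ has order $|R_4| \cdot |I(R)| = 16$. But $\St_3(R) \cong \SL_3(\F_2) \times \SL_3(\F_2)$ has multiplier of order $4$.

\subsection{Gluing along a sector}

Until the end of this section $R$ is a domain with a degree function and $k$ is its ring of constants. The function $-\deg$ extends to a discrete valuation of the fraction field $K$. After rescaling we may assume that its value group is $\Z$.

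Consider the Bruhat--Tits building of $\SL_3(K)$. Its vertices are the homothety classes of lattices in $K^3$, and the link of each vertex is the incidence graph of a projective plane. For $n \in \Z^3$ let
\[
\Lambda_n = \{v \in K^3 \mid \deg v_i \leq n_i \text{ for all } i\}.
\]
The classes of $\Lambda_n$ with $n_1 \geq n_2 \geq n_3$ span a Euclidean sector $Q$. For a simplex $\sigma$ of $Q$ let $G_\sigma$ be its stabilizer in $\SL_3(R)$. It consists of the matrices $g$ with $\deg g_{ij} \leq n_i - n_j$ for all entries and all vertices $n$ of $\sigma$. These groups form a simple complex of groups over $Q$.

\begin{lemma}\label{girth}
The links of this complex of groups have no cycles of length less than $6$.
\end{lemma}
\begin{proof}
We claim that distinct vertices of $Q$ lie in distinct orbits of $\SL_3(R)$. Suppose that $g \Lambda_n = \Lambda_m$, where $n$ and $m$ are non-increasing. Then $\sum n_i = \sum m_i$ and $\deg g_{ij} \leq m_i - n_j$. Since $\det g \neq 0$, there is a permutation $\rho$ such that all $g_{i \rho(i)}$ are non-zero. Non-zero elements of $R$ have non-negative degrees, so $m_i \geq n_{\rho(i)}$ for all $i$. These inequalities must be equalities, and therefore $m = n$.

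Hence distinct simplices of $Q$ also lie in distinct orbits. So $g G_\sigma \mapsto g \sigma$ embeds the link at a vertex into the incidence graph of a projective plane.
\end{proof}

Divide the open simplices of $Q$ into four strata: the apex $Q_0$, the ray $Q_1$ given by $n_1 = n_2 > n_3$, the ray $Q_2$ given by $n_1 > n_2 = n_3$, and the interior $Q_3$. If $\sigma$ lies in $Q_s$, then $G_\sigma$ is contained in the subgroup $H_s \leq \SL_3(R)$ of the following shape:
\[
H_0 = \SL_3(k), \quad
H_1 = \begin{pmatrix} k & k & R \\ k & k & R \\ 0 & 0 & k \end{pmatrix}, \quad
H_2 = \begin{pmatrix} k & R & R \\ 0 & k & k \\ 0 & k & k \end{pmatrix}, \quad
H_3 = \begin{pmatrix} k & R & R \\ 0 & k & R \\ 0 & 0 & k \end{pmatrix}.
\]
Let $U \leq H_3$ be the upper unitriangular group. We also consider it as a subgroup of $\St_3(R)$.

A \textit{gluing datum} with kernel $C$ consists of central extensions $\widetilde H_s$ of $H_s$ by $C$ and isomorphisms $\iota_{st}$ from $\widetilde H_t$ to $\widetilde H_s$ over $H_s \cap H_t$, for $st \in \{01, 02, 03, 13, 23\}$. These must be the identity on $C$ and satisfy
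\[
\iota_{03} = \iota_{01} \iota_{13} = \iota_{02} \iota_{23} \quad \text{over } H_0 \cap H_3.
\]

\begin{prop}\label{gluing}
For every gluing datum there is a central extension of $\St_3(R)$ by $C$ whose restriction to $U$ is isomorphic to the restriction of $\widetilde H_3$.
\end{prop}
\begin{proof}
For $\sigma$ in $Q_s$ let $\widetilde G_\sigma$ be the preimage of $G_\sigma$ in $\widetilde H_s$. The maps $\iota_{st}$ make these groups into a simple complex of groups over $Q$. It has the same links as the complex $(G_\sigma)$. By lemma \ref{girth} and the developability theorem all $\widetilde G_\sigma$ embed into their colimit $\widetilde \Gamma$. So $\widetilde \Gamma$ is a central extension by $C$ of the colimit $\Gamma$ of the groups $G_\sigma$.

For $i < j$ the matrix $x_{ij}(a)$ lies in $G_\sigma$ precisely for the simplices of the convex subcomplex of $Q$ given by $n_i - n_j \geq \deg a$. So it has a well defined image $z_{ij}(a) \in \Gamma$. The group $H_3$ is the increasing union of the stabilizers of the vertices $(2 m, m, 0)$ for $m \geq 1$, and each of them fixes the subsector starting at its vertex. These subsectors lie in $Q_3$. Hence we have a homomorphism $H_3 \to \Gamma$, and the pullback of $\widetilde \Gamma$ along it is $\widetilde H_3$.

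Let $N \leq \SL_3(k)$ be the group of monomial matrices with entries $0, \pm 1$. We map it to $\Gamma$ through the stabilizer of the apex. Its diagonal elements lie in all $G_\sigma$, the matrix $w_{12}$ fixes the closure of $Q_1$, and $w_{23}$ fixes the closure of $Q_2$. For $\nu \in N$ put
\[
z'_{ij}(\pm a) = \up \nu {z_{13}(a)} \quad \text{whenever} \quad x_{ij}(\pm a) = \up \nu {x_{13}(a)} \text{ in } \SL_3(R).
\]
Here $\nu$ is determined by $i$ and $j$ up to a diagonal factor, so $z'_{ij}$ is well defined. A calculation in the stabilizers of $(m, m, 0)$ and $(m, 0, 0)$ for large $m$ shows that $z'_{23} = z_{23}$ and $z'_{12} = z_{12}$. Every Steinberg relation is conjugate under $N$ to a relation in $U$. So $x_{ij}(a) \mapsto z'_{ij}(a)$ defines a homomorphism $\St_3(R) \to \Gamma$, and we take the pullback of $\widetilde \Gamma$.
\end{proof}

\subsection{The constants $\Z$ and $\F_2$}

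Suppose that $k$ is $\Z$ or $\F_2$. Let
\[
E = E(R) / \langle c(1) \rangle, \quad C = \symb(R) / \langle c(1) \rangle,
\]
and write $\overline \xi = \pi(\xi)$. Consider generators $e_{ij}(\xi)$ for $\xi \in E$ with the following relations. Each $e_{ij}$ is a homomorphism, the element $e_{ij}(\gamma) = \gamma$ is central and independent of the indices for $\gamma \in C$, and
\begin{equation}\label{rels}
[e_{ij}(\xi), e_{il}(\eta)] = c(\overline \xi \overline \eta), \quad
[e_{il}(\xi), e_{jl}(\eta)] = d(\overline \xi \overline \eta), \quad
[e_{ij}(\xi), e_{jl}(\eta)] = e_{il}(y(\overline \xi, \overline \eta)).
\end{equation}
Let $\widetilde U$ be the group given by the generators $e_{12}$, $e_{13}$, $e_{23}$ and the relations involving only them. Similarly, $V_1$ is given by $e_{13}$ and $e_{23}$, and $V_2$ is given by $e_{12}$ and $e_{13}$.

\begin{lemma}\label{unipotent}
The group $\widetilde U$ is a central extension of $U$ by $C$. It contains $V_1$ and $V_2$ as the preimages of the last column and the first row.
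\end{lemma}
\begin{proof}
The group $V_1$ is obtained from $E \times E$ by twisting the product with the biadditive map $d(\overline \xi \overline \eta)$ and identifying the two copies of $C$. So it is a central extension of $R^2$ by $C$, and the same holds for $V_2$. For $a \in R$ put
\[
\alpha_a(e_{13}(\xi)) = e_{13}(\xi + c(a \overline \xi)), \quad
\alpha_a(e_{23}(\xi)) = e_{13}(y(a, \overline \xi))\, e_{23}(\xi).
\]
By (\ref{right}) this is an endomorphism of $V_1$ fixing $C$, and by (\ref{left}) we have $\alpha_a \alpha_{a'} = \alpha_{a + a'}$. Thus $\widetilde U$ is the semi-direct product $V_1 \rtimes E$, where $\xi$ acts by $\alpha_{\overline \xi}$, with the two copies of $C$ identified.
\end{proof}

A monomial matrix $\nu \in \SL_3(\Z)$ maps the $i$-th basis vector to the $\rho(i)$-th one with a sign $\eps_i$. Let it act on the generators by
\[
\nu \cdot e_{ij}(\xi) = e_{\rho(i) \rho(j)}(\tau_{\eps_i \eps_l,\, \eps_l \eps_j}\, \xi).
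\]
This is a group action, it fixes $C$, and it preserves the relations (\ref{rels}). So $T(k)$ acts on $\widetilde U$, the matrix $w_{12}$ acts on $V_1$, and $w_{23}$ acts on $V_2$. Since $\xi - y(1, b)$ and $\xi - y(b, 1)$ lie in $C$ for $b = \overline \xi$, we have
\begin{equation}\label{tau}
\tau_{-1, -1} \xi = \xi + \chi(b), \quad
\tau_{-1, 1} \xi = \xi - y(1, b) + y(-1, b), \quad
\tau_{1, -1} \xi = \xi - y(b, 1) + y(b, -1).
\end{equation}
Let $L_s \cong \GL_2(k)$ be the block diagonal subgroup of $H_s$ for $s = 1, 2$.

\begin{lemma}\label{levi}
The group $L_s$ acts on $V_s$ lifting its action on $R^2$ and fixing $C$. Its monomial elements act as above, and its upper unitriangular elements act by conjugation in $\widetilde U$.
\end{lemma}
\begin{proof}
Throughout the proof $b = \overline \xi$. First let $s = 1$. Let $A$ be the automorphism of $V_1$ induced by a preimage of $x_{12}(1)$, and put $B = w_{12} A w_{12}^{-1}$. By (\ref{rels}),
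\begin{align*}
A e_{13}(\xi) &= e_{13}(\xi + c(b)), & A e_{23}(\xi) &= e_{13}(y(1, b))\, e_{23}(\xi), \\
B e_{23}(\xi) &= e_{23}(\xi + c(b)), & B e_{13}(\xi) &= e_{23}(y(-1, b))\, e_{13}(\xi).
\end{align*}
Using (\ref{signs}), (\ref{chi}), and (\ref{tau}) we obtain
\begin{align*}
B A e_{23}(\xi) &= e_{23}(y(-1, b))\, e_{13}(y(1, b))\, e_{23}(\xi + c(b)) = e_{13}(\xi + d(b^2)), \\
A B A e_{23}(\xi) &= e_{13}(\xi + d(b^2) + c(b)) = e_{13}(\tau_{-1, -1} \xi), \\
A B A e_{13}(\xi) &= e_{13}(y(1, -b))\, e_{23}(y(-1, b))\, e_{13}(\xi) = e_{23}(\tau_{-1, 1} \xi).
\end{align*}
So $A B A$ is the action of $w_{12}$.

Now let $s = 2$. Let $A$ be induced by a preimage of $x_{23}(1)$, and put $B = w_{23} A w_{23}^{-1}$. Then
\begin{align*}
A e_{13}(\xi) &= e_{13}(\xi + d(b)), & A e_{12}(\xi) &= e_{13}(-y(b, 1))\, e_{12}(\xi), \\
B e_{12}(\xi) &= e_{12}(\xi + d(b)), & B e_{13}(\xi) &= e_{12}(-y(b, -1))\, e_{13}(\xi).
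\end{align*}
Therefore
\begin{align*}
B A e_{12}(\xi) &= e_{12}(-y(-b, -1))\, e_{13}(-y(b, 1))\, e_{12}(\xi + d(b)) = e_{13}(\xi - 2 y(b, 1)), \\
A B A e_{12}(\xi) &= e_{13}(\xi - 2 y(b, 1) + d(b)) = e_{13}(\tau_{1, -1} \xi), \\
A B A e_{13}(\xi) &= e_{13}(-y(b, 1))\, e_{12}(-y(b, -1))\, e_{13}(\xi) = e_{12}(\tau_{-1, -1} \xi).
\end{align*}
So $A B A$ is the action of $w_{23}$.

In both cases $A B A$ conjugates $A$ to $B$ and has trivial fourth power. Thus $A B A = B A B$ and $(A B A)^4 = 1$, which are the defining relations of $\SL_2(\Z)$. A diagonal matrix whose $2 \times 2$ block has determinant $-1$ acts by an involution inverting $A$ and $B$. So we obtain an action of $\GL_2(\Z)$. If $k = \F_2$, then $A^2$ and the diagonal matrices act trivially, and the action factors through $\GL_2(\F_2)$.
\end{proof}

\begin{prop}\label{datum-z}
If $k$ is $\Z$ or $\F_2$, then there is a gluing datum with $\widetilde H_3 = \widetilde U \rtimes T(k)$.
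\end{prop}
\begin{proof}
Take $\widetilde H_0 = H_0 \times C$ and $\widetilde H_s = V_s \rtimes L_s$ for $s = 1, 2$. Since $c(1) = d(1) = 0$ in $E$, the map $y$ is biadditive on $k \times k$. So $\theta(m) = y(m, 1) = y(1, m)$ is an additive lift $k \to E$, and $\tau_{u, v} \theta(m) = \theta(u v m)$.

Let $\iota_{13}^{-1}$ be the identity on $V_1$ and $T(k)$, and let it map $x_{12}(m) \in L_1$ to $e_{12}(\theta(m))$. By lemma \ref{levi} this is an isomorphism of extensions of $H_1 \cap H_3$. Define $\iota_{23}$ in the same way using $x_{23}(m) \mapsto e_{23}(\theta(m))$.

The elements $e_{ij}(\theta(m))$ in $V_s$ generate an $L_s$-invariant subgroup mapping isomorphically onto $k^2$. This splits $\widetilde H_s$ over $H_0 \cap H_s$ and defines $\iota_{0s}$. Both splittings induce the same splitting of $\widetilde H_3$ over $H_0 \cap H_3$, namely $x_{ij}(m) \mapsto e_{ij}(\theta(m))$ and the identity on $T(k)$. It defines $\iota_{03}$.
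\end{proof}

\subsection{The constants $\F_4$}

Suppose that $k = \F_4$, and let $C = I(R) = R \otimes' R$. Then $E(R) / D(R) = R \oplus C$, and the image of $y(a, b)$ is $(a b, a \otimes b)$. Let $\widetilde U = R^3 \times C$ with the product
\[
(a, b, r, \gamma)\, (a', b', r', \gamma') = (a + a',\, b + b',\, r + r' + a b',\, \gamma + \gamma' + a \otimes b').
\]
It is a central extension of $U$, where $a$, $b$, $r$ are the entries at the positions $12$, $23$, $13$. The group $T(k)$ acts on $\widetilde U$ by conjugation on the first three coordinates and trivially on the last one.

\begin{prop}\label{datum-f4}
If $k = \F_4$, then there is a gluing datum with $\widetilde H_3 = \widetilde U \rtimes T(k)$.
\end{prop}
\begin{proof}
For $g \in \GL_2(k)$ and $v \in R^2$ put
\[
\delta_g = \det g, \quad f_g(v) = (g_{11} g_{21})^2 v_1 + (g_{12} g_{22})^2 v_2.
\]
If $v \in k^2$, then $f_g(v)^2 = q(g v) + \delta_g q(v)$, where $q(v) = v_1 v_2$. It follows that $f_{g h}(v) = \delta_g^2 f_h(v) + f_g(h v)$ for $v \in k^2$, and by linearity for all $v \in R^2$. Since $\delta_g^3 = 1$, the formula
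\[
g \cdot (v, \gamma) = \bigl(\delta_g g v,\; \gamma + 1 \otimes \delta_g f_g(v)\bigr)
\]
defines an action of $\GL_2(k)$ on $R^2 \times C$. It lifts the action of $\diag(g, \delta_g^{-1})$ on the last column. Diagonal matrices do not change $\gamma$, and $x_{12}(\lambda)$ adds $1 \otimes \lambda^2 v_2 = \lambda \otimes v_2$ to it, just as in $\widetilde U$. So $\widetilde H_1 = (R^2 \times C) \rtimes \GL_2(k)$ agrees with $\widetilde H_3$ over $H_1 \cap H_3$.

Let $\gamma \mapsto \gamma^\flat$ be the flip of tensor factors. The map $(a, b, r, \gamma) \mapsto (b, a, r, \gamma^\flat)^{-1}$ extends to an automorphism of $\widetilde H_3$. It covers a graph automorphism of $\SL_3(R)$ that interchanges $H_1$ and $H_2$. This gives $\widetilde H_2$ and $\iota_{23}$.

The groups $P_s = H_0 \cap H_s$ for $s = 1, 2$ are the two standard maximal parabolic subgroups of $H_0 = \SL_3(\F_4)$, and $P = H_0 \cap H_3$ is their intersection. We have constructed classes in $\mathrm H^2(P_s, C)$ with the same restriction to $P$. By the Mayer--Vietoris sequence they come from the equivariant cohomology $\mathrm H^2_{H_0}(\Delta, C)$ of the Tits building $\Delta$ of $H_0$, which is a connected graph. The module $\mathrm H_1(\Delta, \F_2)$ is the Steinberg module, so it is projective and $\mathrm H^1(H_0, \mathrm H^1(\Delta, C)) = 0$. Hence $\mathrm H^2(H_0, C) \to \mathrm H^2_{H_0}(\Delta, C)$ is surjective. This gives $\widetilde H_0$, $\iota_{01}$, and $\iota_{02}$.

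Finally, the abelianization of $P$ is a $3$-group. So an isomorphism between two central extensions of $P$ by $C$ is unique, and $\iota_{01} \iota_{13} = \iota_{02} \iota_{23}$.
\end{proof}

\begin{theorem}\label{degree}
Let $R$ be a domain with a degree function whose ring of constants $k$ is $\Z$ or a field. Then $\mu_R \colon \symb(R) \to \schur(R)$ is an isomorphism. If $k$ is $\F_2$ or $\F_4$, then there is an exact sequence
\[
0 \to R_4 \to \schur(R) \to I(R) \to 0,
\]
where $I(R)$ is $\Ker(R \otimes_{\F_2} R \to R)$ or $R \otimes' R$ respectively. For all other fields $\schur(R) = 0$.
\end{theorem}
\begin{proof}
If $k$ is a field other than $\F_2$ and $\F_4$, then it contains an element $u \neq 0$ such that $2$ or $u^3 - 1$ is invertible. So $\symb(R) = 0$ by lemma \ref{structure}.

In the remaining cases propositions \ref{gluing}, \ref{datum-z}, and \ref{datum-f4} give a central extension of $\St_3(R)$ by a factor-group $C$ of $\symb(R)$. It induces a homomorphism $\schur(R) \to C$. The images of $y(a, b)$, $c(a)$, and $d(a)$ are commutators of preimages of elements of $U$, so they may be calculated in $\widetilde U$. By the construction of $\widetilde U$, the composition $\symb(R) \to \schur(R) \to C$ is the canonical projection.

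Thus the kernel of $\mu_R$ is contained in $\langle c(1) \rangle$ if $k$ is $\Z$ or $\F_2$, and in $D(R)$ if $k = \F_4$. Recall that $\chi = 0$ in characteristic $2$. So the kernel is trivial by lemma \ref{small}. The exact sequence follows from lemmas \ref{structure} and \ref{small}.
\end{proof}

\section{Explicit multipliers}

\subsection{Polynomial rings}

\begin{lemma}\label{characters}
Let $R = \Z[x_1, \ldots, x_n]$, and let $\gamma, \delta \colon R \to \F_2$ be additive maps. Suppose that $\gamma(1) = \delta(1)$ and that $\gamma(a^2 b) + \delta(a b^2)$ is an additive function of $a b$. Then $c(a) \mapsto \gamma(a)$, $d(a) \mapsto \delta(a)$ is a well defined character of $D(R)$.
\end{lemma}
\begin{proof}
Choose an ordered basis $(r_m)$ of $R$ over $\Z$ and put
\[
q\Bigl(\sum_m a_m r_m\Bigr) = \sum_m \binom{a_m}{2} r_m^2 + \sum_{m < m'} a_m a_{m'} r_m r_{m'}.
\]
Then $q(a + a') = q(a) + q(a') + a a'$. So $y(a, b) \mapsto (q(a) b, a q(b))$ defines a retraction of $E_0(R)$ onto the subgroup $D_0 = (R / 2 R)^2$ generated by $c$ and $d$. It remains to find the relations of $E(R)$ lying in $D_0$.

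Let $\widetilde c, \widetilde d \colon R \otimes_\Z R \to D_0$ map $a \otimes b$ to $c(a^2 b)$ and $d(a b^2)$. Since $R^\times = \{\pm 1\}$, by (\ref{signs}) every relation has the form
\[
\bigl(\widetilde c(\xi') - 2 \xi\bigr) + \bigl(\widetilde d(\eta') - 2 \eta\bigr) + m\, (c(1) - d(1)),
\]
where $m \in \Z$, $\xi, \eta \in \Ker(\pi)$, and $\xi', \eta'$ are their images in $J(R)$. If this element lies in $D_0$, then $\eta' = -\xi'$ because $J(R)$ is torsion-free. In this case it equals $\widetilde c(\xi') + \widetilde d(\xi') + m (c(1) - d(1))$, and our character kills it.
\end{proof}

\begin{theorem}\label{table}
For $n \geq 1$ the Schur multipliers of $\St_3(R)$ are given by the following table.
\begin{center}
\begin{tabular}{|c||c|}
\hline
$R$ & $\schur(R)$ \\ \hline \hline
$\Z[x_1, \ldots, x_n]$ & $(\Z/4)^{4^n + (n - 1) 2^n} \oplus (\Z/2)^{(\infty)}$ \\ \hline
$\F_2[x_1, \ldots, x_n]$ & $(\Z/4)^{4^n - 2^n} \oplus (\Z/2)^{(\infty)}$ \\ \hline
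$\F_4[x_1, \ldots, x_n]$ & $(\Z/4)^{2 \cdot 4^n} \oplus (\Z/2)^{(\infty)}$ \\ \hline
$F[x_1, \ldots, x_n]$, $F$ any other field & $0$ \\ \hline
$\Z[x_1^{\pm 1}, \ldots, x_n^{\pm 1}]$ & $(\Z/4)^{3^n - 1} \oplus (\Z/2)^{n + 1}$ \\ \hline
\end{tabular}
\end{center}
Moreover, for $R = \Z[x_1, \ldots, x_n]$ there is an exact sequence
\[
0 \to R_{2 \eps} / \F_2 \xrightarrow{\ \chi\ } \schur(R) \to \schur(R / 2 R) \to 0,
\]
and its first term has dimension $(n + 1) 2^n - 1$ over $\F_2$.
\end{theorem}
\begin{proof}
In all cases $\schur(R) = \symb(R)$ by theorems \ref{units} and \ref{degree}. This group is killed by $4$, so it is a direct sum of cyclic groups, and the number of summands $\Z/4$ is the dimension of $2 \symb(R)$. In the first three rows the group is countably infinite, because so is $I(R)$.

In the second, third, and fifth rows $\chi = 0$ and $c$ is injective on $R_4$. By lemma \ref{structure} the group $2 \symb(R)$ is isomorphic to the product of all factors $\F_4$ of $R_4$. The number of these factors is $(4^n - 2^n) / 2$, $4^n$, and $(3^n - 1) / 2$ respectively. In the fifth row there is also one factor $\F_2$. The proof of theorem \ref{units} gives $|I(R)| = 2^n \cdot 2^{3^n - 1}$ for this row, which determines the order of the multiplier.

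Now let $R = \Z[x_1, \ldots, x_n]$. The ring $R_{2 \eps}$ is the product of $2^n$ local rings $\F_2 \oplus \F_2^n$ with square zero radicals. The ring $R_{4 \eps}$ is the product of $R_{2 \eps}$ and $(4^n - 2^n) / 2$ copies of $\F_4$. Lemma \ref{characters} applies to two families of pairs:
\begin{itemize}
\item $\gamma(a) = \psi(a)$ and $\delta(a) = \psi(a^2)$ for a linear functional $\psi$ on $R_4$, where $\gamma(a^2 b) + \delta(a b^2) = 0$;
\item $\gamma(a) = \varphi(a)$ and $\delta(a) = \varphi(a^2 + a)$ for a linear functional $\varphi$ on $R_{2 \eps}$ with $\varphi(1) = 0$, where $\gamma(a^2 b) + \delta(a b^2) = \varphi(a b)$.
\end{itemize}
The characters of the second family map $\chi(a)$ to $\varphi(a)$. So $\chi$ is injective on $R_{2 \eps} / \F_2$. The map $\symb(R) / \chi(R) \to \symb(R / 2 R)$ is bijective by lemmas \ref{structure} and \ref{small}, since the two rings have the same $R_4$ and $I(R)$. This proves the exact sequence.

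The elements $a^2 (b^2 + b)$ span the sum of the radical and the factors $\F_4$ of $R_{4 \eps}$. The two families of characters show that $c$ is injective on this subspace. So $2 \symb(R)$ has dimension $n 2^n + 4^n - 2^n$.
\end{proof}

For a finite field $\St_3(\F_q[x]) = \SL_3(\F_q[x])$ by Rehmann's theorem \cite{rehmann}. So the table also gives the Schur multipliers of all groups $\SL_3(\F_q[x])$. The surjection $\schur(\Z[x]) \to \schur(\F_2[x])$ factors through $\mathrm H_2(\SL_3(\Z[x]), \Z)$. Hence the latter group, which has infinite rank by \cite{cesa-kelly}, also has infinite $2$-primary torsion.

\subsection{One-dimensional rings}

\begin{theorem}\label{global}
Let $R$ be the ring of $S$-integers of a global field, where $S$ is a finite non-empty set of places containing the Archimedean ones. Then $\schur(R)$ is infinite if and only if $R$ has positive characteristic, $|S| = 1$, and the field of constants is $\F_2$ or $\F_4$.
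\end{theorem}
\begin{proof}
If the characteristic is not $2$, then $R / 2 R$ is finite, and so is $\symb(R)$ by lemma \ref{structure}. If the characteristic is $2$ and $|S| = 1$, then we apply theorem \ref{degree}.

Suppose that the characteristic is $2$ and $|S| \geq 2$. By the unit theorem there is a unit $u$ with a zero or a pole at every place of $S$, so $R$ is a finite module over $\F_2[u^{\pm 1}]$. The ideal $\mathfrak t$ contains $(u^3 - 1) \otimes 1$ and $1 \otimes (u^3 - 1)$, so it has finite index. Since $J(R)$ is a finitely generated ideal, $I(R)$ is finite. The ring $R_4$ is also finite and $\chi = 0$, so $\symb(R)$ is finite.
\end{proof}

In higher ranks the multiplier is determined by a small factor-ring \cite{vdk-stein} and can be glued from a Zariski covering \cite{voronetsky}. In rank two it may be invisible both in factor-rings and in localizations.

\begin{theorem}\label{nonlocal}
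For every $m \geq 2$ there is a finitely generated one-dimensional domain $R$ over $\F_2$ with the following properties. All residue fields of $R$ have more than $2^m$ elements, and the group $\schur(R)$ is infinite. On the other hand, $\schur(R / \mathfrak a) = \schur(R_{\mathfrak p}) = 0$ for all non-zero ideals $\mathfrak a$ and all prime ideals $\mathfrak p$.
\end{theorem}
\begin{proof}
Choose an irreducible polynomial $g$ over $\F_2$ of degree $r > m$. Choose also a non-zero polynomial $h$ over $\F_2$ of degree $s$ coprime to $r$ that vanishes on all fields of characteristic $2$ with at most $2^m$ elements. Let
\[
R = \F_2[x, z] / \langle g(z) + h(x) \rangle.
\]
Assign the weight $r$ to $x$ and the weight $s$ to $z$. The monomials $x^i z^j$ with $j < r$ form a basis of $R$ and have distinct weights, and $z^r$ equals $x^s$ up to terms of smaller weight. So $R$ is a domain, and the largest weight is a degree function with the constants $\F_2$. By theorem \ref{degree} the group $\schur(R)$ is infinite.

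In a residue field with at most $2^m$ elements we would have $h(x) = 0$ and hence $g(z) = 0$, contrary to $r > m$. Each of the rings $R / \mathfrak a$ and $R_{\mathfrak p}$ is a finite product of local rings whose residue fields have more than $4$ elements. So it contains a unit $u$ such that $u^3 - 1$ is invertible. Its multiplier vanishes by lemma \ref{structure} and proposition \ref{upper}.
\end{proof}

\end{document}
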